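# Rerandomization in Nested, Crossed and Latin Square Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing guarantees for rerandomization rest on the joint asymptotic normality of the effect estimator and the covariate imbalance. Normality can fail as soon as rows and columns are randomized separately. We prove a guarantee that does not need it, for all designs randomized by independent permutations of nested or crossed classifications. With arbitrary fixed potential outcomes and a Lyapunov condition, any quadratic balance criterion that keeps the components of the randomization separate gives asymptotic risk no larger than that of the original design, under every convex loss. In crossed designs the gain is not limited by the usual squared multiple correlation: rerandomization can remove almost all of the variance when regression adjustment removes none. A Mahalanobis criterion that mixes components can instead inflate the variance by any factor. We also bound the error rates of confidence sets, and give an explicit limit law and conservative intervals for rerandomized Latin squares.

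## 1. Introduction

Rerandomization repeats a random allocation until the covariates are well balanced (Morgan and Rubin, 2012). Li, Ding and Rubin (2018, 2020) derived its design-based theory for treatment-control and completely randomized $2^K$ factorial experiments. There the estimator becomes more peaked, and a stringent criterion matches the precision of regression adjustment (see also Li and Ding, 2020). The factorial paper closes by proposing an extension to randomized blocks, Latin squares and split-plot designs.

Later work covers stratified experiments (Wang, Wang and Liu, 2023), cluster experiments (Lu et al., 2023) and split-plot designs (Shi, Zhao and Liu, 2022). It also covers growing numbers of covariates (Wang and Li, 2022) and other criteria (Zhao and Ding, 2024; Schindl and Branson, 2024). Each of these analyses conditions a jointly Gaussian limit on the balance event.

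That route is not available for all classical designs. In a strip-plot experiment, or a multiple randomization design for a marketplace (Bajari et al., 2023), an interaction contrast can converge to a product of normal variables. Menzel (2021) studies the same phenomenon under two-way clustering. Uncorrelated statistics then remain dependent, and the balance event is not convex in the underlying normal variables. Rerandomization can indeed be harmful in this setting.

Our main result, Theorem 3, shows that it is harmless under every convex loss when the criterion is *componentwise*. The overall Mahalanobis criterion of Li, Ding and Rubin (2020) has this property in block, split-plot, strip-plot and Latin square designs. With equal allocation, so do their tiered criteria.

The proof has two steps. We first replace the random permutations by Gaussian matrices, in the spirit of Mossel, O'Donnell and Oleszkiewicz (2010), using a coupling of the kind introduced by Bolthausen (1984) and developed by Goldstein (2007). The balance event is then symmetric and convex in each stage separately, so we can apply the inequalities of Hargé (2004) and Royen (2014) one stage at a time. Zhao and Ding (2024) used Royen's inequality for rerandomization with Gaussian limits. Eskenazis, Nayar and Tkocz (2018) extended it to Gaussian mixtures by conditioning.

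Section 2 defines the designs and criteria. Sections 3 and 4 treat the sampling distribution without and with rerandomization. Section 5 treats Latin squares, Section 6 gives strip-plot examples, and Section 7 states what remains open. All proofs are in the Supplementary Material.

## 2. Notation for a multi-stage experiment

### 2.1. Treatment assignment and potential outcomes

There are $N$ units and $Q$ treatments, and unit $u$ receives treatment $Z_u$. The randomization has $m$ independent stages. Stage $k$ is a list $\Pi_k=(\Pi_{ks})_s$ of independent, uniformly random permutation matrices of orders $n_{ks}\ge2$. A statistic is *multi-affine* if it is affine in each $\Pi_k$ when the other stages are fixed.

**Definition 1.** A design is multi-affine if every indicator $1\{Z_u=q\}$ is multi-affine.

**Example 1.** The following designs are multi-affine.

(a) *Product designs.* Stage $k$ permutes items, such as rows, whole plots or subplots. It gives label $l$ to a fraction $p_{kl}$ of the items in each of its permutations. A unit belongs to one item per stage, and its treatment is the tuple of its labels. Completely randomized and randomized block designs have $m=1$. Split-plot, strip-plot and simple two-sided multiple randomization designs have $m=2$.

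(b) *Row-column designs.* Here $Z_{ij}=\Lambda(\pi_1(i),\pi_2(j))$ for a fixed plan $\Lambda$, such as a Latin square.

(c) *General block structures* (Nelder, 1965; Bailey et al., 1983). An arbitrary plan is randomized by permuting the levels of each classification, independently within the classes that nest it. Each classification is one stage. $\square$

The potential outcomes $Y_u(q)$ and covariates $x_u$ are fixed. Consider any estimator
$$\hat\tau=\sum_{u,q}1\{Z_u=q\}\,c_{uq}Y_u(q)$$
with nonrandom weights $c_{uq}\in\mathbb R^F$, and let $\tau=E\hat\tau$. This includes the usual factorial effect estimators and all Horvitz–Thompson estimators. Write $T$ for $\hat\tau-\tau$ multiplied by a nonrandom scaling matrix. We use only that $T$ is centered and multi-affine.

### 2.2. Components, covariate imbalance and rerandomization

Let $E_k$ average over stage $k$. A multi-affine statistic $W$ is the sum of its uncorrelated *components*
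$$W_S=\prod_{k\in S}(I-E_k)\prod_{k\notin S}E_k\,W,\qquad S\subset\{1,\dots,m\}.$$
The component $W_S$ is linear in $\Pi_k-E\Pi_k$ for $k\in S$, and does not depend on the other stages. We call $W$ *pure* if $W=W_S$ for one nonempty $S$. In a strip-plot design the components correspond to the row, column and interaction strata.

Rerandomization conditions on
$$\mathcal M=\{M_h\le a_h,\ 1\le h\le H\},\qquad M_h=\|X_h\|^2,$$
where the $X_h$ are multi-affine vectors of covariate imbalances.

**Definition 2.** The criterion is *componentwise* if the $X_h$ can be chosen with every coordinate pure. Different coordinates may belong to different components.

Let $\hat x(q)=\{N\Pr(Z_u=q)\}^{-1}\sum_u1\{Z_u=q\}x_u$. In the designs below, $\Pr(Z_u=q)$ does not depend on $u$, and $\hat x(q)$ is the group mean when group sizes are fixed.

**Proposition 1.**

(a) In a product design, the Mahalanobis distance of all treatment contrasts of the $\hat x(q)$ is componentwise.

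(b) Suppose also that each stage assigns the level combinations of its own two-level factors in equal proportions. Then every factorial contrast of a covariate is pure. Mahalanobis criteria with arbitrary tiers of effects and covariates are componentwise, with or without orthogonalization across tiers.

(c) In a Latin square with permuted rows and columns, every statistic $\sum_{ij}a_{ij}(Z_{ij})$, minus its mean, is pure with $S=\{1,2\}$.

## 3. Sampling distribution without rerandomization

Let $C_n=I-\mathbf1\mathbf1'/n$. Replace each permutation matrix of order $n$ by
$$\mathbf1\mathbf1'/n+(n-1)^{-1/2}C_n\Xi C_n,$$
where the matrices $\Xi$ have independent standard normal entries. The replacement has the same mean and covariance, and lies in the affine hull of the permutation matrices. It turns a multi-affine $W$ into a Gaussian polynomial $W^*$ with the same first two moments. Write $G_k$ for the normal variables of stage $k$.

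For each $k$, write
$$W=E_kW+\sum_s\sum_{i,j}A_{ksij}\,\Pi_{ks}(i,j),$$
where each array $(A_{ksij})_{i,j}$ has zero row and column sums and depends only on the other stages. Define the Lyapunov sum
$$\beta(W)=\sum_{k,s}n_{ks}^{-1}\sum_{i,j}E\|A_{ksij}\|^3 .$$

**Theorem 1.** Every scalar multi-affine $W$ satisfies
$$|Ee^{\mathrm iW}-Ee^{\mathrm iW^*}|\le14\cdot3^{m-1}\beta(W).$$

The next proposition shows that $\beta$ is small in product designs unless a single item carries a substantial part of the variance. Define the influence of an item as $I_{ksi}=n_{ks}^{-1}\sum_jE\|A_{ksij}\|^2$.

**Proposition 2.** In a product design with all $p_{kl}\ge\epsilon$, every multi-affine function $W$ of the labels satisfies
$$\beta(W)\le C(m,\epsilon)\,\max_{k,s,i}I_{ksi}^{1/2}\;E\|W-EW\|^2 .$$

We now consider a sequence of experiments.

**Condition 1.** The numbers $m,F,H$ and the thresholds $a_h$ are fixed, and:

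(i) $E\|T\|^2$ and the $EM_h$ are bounded, and each $\operatorname{tr}\{\operatorname{Cov}(X_h)^2\}$ is bounded away from zero;

(ii) $\beta(T)\to0$ and $\beta(X_h)\to0$ for each $h$;

(iii) $(T,M_1,\dots,M_H)$ converges in distribution, and $\Pr(\mathcal M)$ is bounded away from zero.

The requirements on $X_h$ in (i) are automatic for Mahalanobis distances of fixed rank. They also allow any number of covariates under a criterion of bounded effective rank. The convergence in (iii) always holds along subsequences. The number of treatments may grow.

## 4. Rerandomization using a componentwise criterion

Throughout this section, the design is multi-affine, the criterion is componentwise, and Condition 1 holds. Let $T_0$ denote the limit of $T$ without rerandomization.

### 4.1. Asymptotic sampling distribution

Let $\mathcal M^*=\{\|X_h^*\|^2\le a_h\text{ for all }h\}$.

**Theorem 2.** $T^*$ converges in distribution to $T_0$. The laws of $T\mid\mathcal M$ and $T^*\mid\mathcal M^*$ converge to a common limit, that of a vector $T_{\rm re}$. The first two moments of $T$ and of $T\mid\mathcal M$ converge to those of their limits.

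### 4.2. Asymptotic unbiasedness, sampling covariance and convex risk

**Theorem 3.** For every convex $\varphi:\mathbb R^F\to\mathbb R$,
$$E\varphi(T_{\rm re})\le E\varphi(T_0).$$
In particular, $ET_{\rm re}=0$ and $\operatorname{Cov}(T_{\rm re})\le\operatorname{Cov}(T_0)$ in the positive semidefinite order.

Theorem 3 allows arbitrary effect heterogeneity, and $T_0$ need not be Gaussian or symmetric. Applying it to a regression-adjusted estimator gives the following comparison.

**Corollary 1.** Suppose $T$ is scalar with variance one and $\mathcal M=\{\|X\|^2\le a\}$, where $\operatorname{Cov}(X)=I$. Let $b=\operatorname{Cov}(X,T)$, and suppose $\|b\|^2\to R^2$. Then
$$\operatorname{sd}(T_{\rm re})\le\sqrt{1-R^2}+\sqrt{aR^2}.$$
For every convex 1-Lipschitz $\varphi$,
$$E\varphi(T_{\rm re})\le\liminf E\varphi(T-b'X)+\sqrt{aR^2}.$$

Thus, as $a\downarrow0$, rerandomization is at least as good as the best linear adjustment. Example 2 shows that it can be much better.

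### 4.3. Peakedness and confidence sets

**Theorem 4.** Let $\mathcal K\subset\mathbb R^F$ be closed, convex and symmetric about zero.

(a) If $E\|T-T_S\|^2\to0$ for one $S$, then $\Pr(T_{\rm re}\notin\mathcal K)\le\Pr(T_0\notin\mathcal K)$.

(b) In every case, $\Pr(T_{\rm re}\notin\mathcal K)\le2^m\Pr(T_0\notin\mathcal K)$.

(c) If $m=2$, $F=1$ and $ET_{\{1,2\}}^2\to0$, then $T_0$ is normal, and
$$\Pr(|T_{\rm re}|>c)\le\Pr(|T_0|>c)$$
whenever the right side is below $1/2$.

Part (a) is the peakedness conclusion of Li, Ding and Rubin (2020), now without normality. By Proposition 1(c), it applies to Latin squares with arbitrary potential outcomes. Part (c) covers two-sided designs whose row and column components dominate, even if the covariate imbalance is non-Gaussian. The factor in (b) does not depend on the acceptance probability.

An event of vanishing probability under the original design also has vanishing probability given $\mathcal M$. Conservative standard errors therefore remain conservative, and Theorem 4 bounds the error rates of the resulting confidence sets.

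## 5. Rerandomization in Latin squares

### 5.1. Asymptotic sampling distribution

Start from any Latin square of order $n$, and independently permute its rows, columns and treatment labels. Our bounds are uniform in the starting square, so they also cover a uniformly random Latin square.

Choose $b_q\in\mathbb R^F$ with $\sum_qb_q=0$ and $\sum_qb_qb_q'=I$. When $n=2^K$, these can represent any $F$ factorial effects, suitably scaled. With $x_{ij}\in\mathbb R^L$, define
$$a_{ij}(q)=\begin{pmatrix}b_qY_{ij}(q)\\ b_q\otimes x_{ij}\end{pmatrix},\qquad
\begin{pmatrix}\hat\tau\\ \hat\tau_x\end{pmatrix}=\frac1n\sum_{i,j}a_{ij}(Z_{ij}).$$
Let $\tilde a$ be $a$ centered in each of $i$, $j$ and $q$. The sampling covariance is
$$V=\begin{pmatrix}V_{\tau\tau}&V_{\tau x}\\V_{x\tau}&V_{xx}\end{pmatrix}=\frac1{n(n-1)^2}\sum_{i,j,q}\tilde a_{ij}(q)\tilde a_{ij}(q)'.\tag{1}$$
Such moment formulas are classical (Wilk and Kempthorne, 1957). Put $V^\parallel=V_{\tau x}V_{xx}^{-1}V_{x\tau}$ and $V^\perp=V_{\tau\tau}-V^\parallel$, and let $\mathcal M=\{\hat\tau_x'V_{xx}^{-1}\hat\tau_x\le a\}$.

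**Condition 2.** As $n\to\infty$, $F$, $L$ and $a>0$ are fixed, and the outcomes and covariates are uniformly bounded. The matrix $nV$ converges, and the limit of $nV_{xx}$ is nonsingular.

**Theorem 5.** Under Condition 2, $\sqrt n(\hat\tau-\tau,\hat\tau_x)$ is asymptotically normal with covariance $\lim nV$. Given $\mathcal M$, $\sqrt n(\hat\tau-\tau)$ has the same limit as
$$(nV^\perp)^{1/2}\varepsilon+\sqrt n\,V_{\tau x}V_{xx}^{-1/2}\zeta .$$
Here $\varepsilon\sim N(0,I_F)$, and $\zeta$ is an independent $N(0,I_{LF})$ vector conditioned on $\|\zeta\|^2\le a$.

Permuting the labels thus restores the limit law of the completely randomized experiment, whatever the starting square.

### 5.2. Conservative confidence intervals

Let $\hat e_{ij}$ be the least squares residuals from the additive model in rows, columns and treatments. Let $\tilde x_{ij}$ be $x_{ij}$ centered in $i$ and $j$. Define
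$$\hat V_{\tau\tau}=\frac1{n^2}\sum_{i,j}\hat e_{ij}^2\,b_{Z_{ij}}b_{Z_{ij}}',\qquad
\hat V_{\tau x}=\frac1{(n-1)^2}\sum_{i,j}Y_{ij}(Z_{ij})\,b_{Z_{ij}}(b_{Z_{ij}}\otimes\tilde x_{ij})'.$$
For effect $f$, put $\hat v^\parallel=(\hat V_{\tau x}V_{xx}^{-1}\hat V_{\tau x}')_{ff}$ and $\hat v^\perp=\max\{(\hat V_{\tau\tau})_{ff}-\hat v^\parallel,0\}$. Let $\hat c$ be the $1-\alpha$ quantile of $|(\hat v^\perp)^{1/2}\varepsilon_1+(\hat v^\parallel)^{1/2}\zeta_1|$, with the estimates held fixed.

**Theorem 6.** Under Condition 2, if $\lim n(V_{\tau\tau})_{ff}>0$, then
$$\liminf\Pr(|\hat\tau_f-\tau_f|\le\hat c\mid\mathcal M)\ge1-\alpha .$$

The additive model serves only to compute the residuals and need not hold.

## 6. A strip-plot example

Take an $n\times n$ array with $n$ divisible by four. A random half of the rows receive $r_i=1$ and the rest receive $r_i=-1$. The columns independently receive $c_j=\pm1$ in the same way. There are no treatment effects.

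Fix orthogonal vectors $u,w\in\{\pm1\}^n$ with zero sums. The four statistics
$$\xi_u=r'u/\sqrt n,\quad \xi_w=r'w/\sqrt n,\quad \eta_u=c'u/\sqrt n,\quad \eta_w=c'w/\sqrt n$$
converge to independent standard normal variables. The calculations below refer to this limit.

**Example 2 (a gain with $R^2=0$).** Use the scaled interaction contrast $n^{-1}\sum_{ij}r_ic_jY_{ij}$, with $x_{ij}=u_iu_j$ and $Y_{ij}=u_iw_j$. Then $X=\xi_u\eta_u$ and $T=\xi_u\eta_w$. Since $E(T\mid X)=0$, subtracting a function of $X$ cannot reduce the variance.

Under rerandomization, however,
$$\operatorname{Var}(T\mid|X|\le\delta)=\frac{\int_0^\delta tK_1(t)\,dt}{\int_0^\delta K_0(t)\,dt}\sim\frac1{\log(1/\delta)}\qquad(\delta\downarrow0),$$
where $K_0$ and $K_1$ are modified Bessel functions. Indeed, $X$ has density $K_0(|t|)/\pi$, and weighting by $\xi_u^2$ changes this to $|t|K_1(|t|)/\pi$. At acceptance probability $0.001$, the variance falls by about 90%. $\square$

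**Example 3 (unbounded harm).** Use $n^{-1}\sum_{ij}r_i(1+c_j)Y_{ij}$, the scaled effect of the row factor at the high level of the column factor. Balance the same contrast of one covariate. Take $x_{ij}=u_i(u_j-b/\sqrt n)$ and $Y_{ij}=w_iu_j$. Then $T=\xi_w\eta_u$, and $X=\xi_u(\eta_u-b)$ mixes two components.

Given $\eta_u$, the event $|X|\le\delta$ has probability of order $\min(1,\delta/|\eta_u-b|)$. A fixed neighborhood of $\eta_u=b$ therefore contributes order $\delta\log(1/\delta)$ to the acceptance probability. Its complement contributes $O(\delta)$, even after weighting by $\eta_u^2$. Hence $\operatorname{Var}(T\mid|X|\le\delta)\to b^2$, whereas $\operatorname{Var}(T)=1$. Since $b$ is arbitrary, the componentwise hypothesis cannot be dropped. $\square$

**Example 4 (convex order without peakedness).** Use the contrast of Example 3 with $Y_{ij}=u_i(u_j+1/\sqrt n)$, so that $T=\xi_u(\eta_u+1)$. Accept when $|\eta_u|\le1/2$, which is a componentwise criterion for the covariate $u_j$. The density of $T$ tends to infinity at zero without rerandomization, and is bounded with it. Theorem 4(a) therefore does not extend to all estimators. $\square$

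## 7. Extensions

Our results are asymptotic and keep the acceptance probability away from zero. Rapidly vanishing acceptance probabilities would need a relative-error version of Theorem 1. We do not claim that the factor $2^m$ in Theorem 4 is sharp. When the limit is non-Gaussian, that theorem protects existing confidence sets but does not shorten them. Constructing intervals that capture the gain in Example 2 remains open.

# Supplementary Material

Appendix A1 proves Propositions 1 and 2 and Theorem 1. Appendix A2 gives the Gaussian inequalities. Appendix A3 proves the results of Section 4, and Appendix A4 those of Section 5.

## A1. Sampling properties without rerandomization

**Proof of Proposition 1.** The Mahalanobis distance of a centered vector is the sum of squares of any $L^2$-orthonormal basis of the span of its coordinates. Different components are orthogonal. It therefore suffices to show that this span is generated by pure statistics.

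(a) Let $D_{kul}$ indicate that unit $u$ has label $l$ at stage $k$. The $S$-component of $\hat x(l_1,\dots,l_m)$ is
$$N^{-1}\sum_ux_u\prod_{k\in S}(D_{kul_k}/p_{kl_k}-1).$$
This is the linear combination of the $\hat x(l_1',\dots,l_m')$ with coefficients
$$\prod_{k\in S}(1\{l_k'=l_k\}-p_{kl_k'})\prod_{k\notin S}p_{kl_k'}.$$
For nonempty $S$ these coefficients sum to zero. The span of the contrasts thus contains all components of its members.

(b) A factorial contrast is a multiple of $\sum_ux_u\prod_kg_k(\text{label of }u\text{ at stage }k)$. Each $g_k$ is identically one or has mean zero, so the contrast is pure. Projecting a pure statistic on a span of pure statistics keeps it in its component. Orthogonalization therefore preserves purity.

(c) Given either permutation, every cell is equally likely to receive every treatment. The components $\{1\}$ and $\{2\}$ therefore vanish. $\square$

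**Lemma A1.** Let $\pi$ be a uniform permutation of order $n\ge2$. Let $W$ be $\sum_ia_{i\pi(i)}$ minus its mean, and let $\sigma^2=EW^2$.

(a) If $a$ has zero row and column sums, then $|Ee^{\mathrm iW}-e^{-\sigma^2/2}|\le14n^{-1}\sum_{ij}|a_{ij}|^3$.

(b) For any $a$, with $B=\sum_i\max_ja_{ij}^2$, we have $\sigma^2\le4B$ and $EW^4\le12B\sigma^2$.

*Proof.* Choose $I\ne I'$ uniformly, and put $J=\pi(I)$ and $J'=\pi(I')$. Swapping these two values gives an exchangeable pair $(W,W')$ with
$$\Delta=W-W'=a_{IJ}+a_{I'J'}-a_{IJ'}-a_{I'J},\qquad E(\Delta\mid\pi)=\frac{2W}{n-1}.$$
Hence
$$E\{Wf(W)\}=\tfrac{n-1}4E[\Delta\{f(W)-f(W')\}].\tag{A1}$$

For (b), note that $E(\Delta^2\mid\pi)\le16B/n$. Taking $f(w)=w$ gives the first bound. Taking $f(w)=w^3$ and using exchangeability gives $EW^4\le\frac{3(n-1)}4E(\Delta^2W^2)$, and hence the second.

For (a), generate the same variables in another way. Draw $I\ne I'$ and $J\ne J'$ uniformly, and an independent uniform permutation $\pi^\circ$ with statistic $W^\circ$. Swap two values of $\pi^\circ$ to send $I$ to $J$, and then two values to send $I'$ to $J'$. The result $\pi$ is uniform given these constraints.

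The permutations differ only at $r\in\{I,I',(\pi^\circ)^{-1}J,(\pi^\circ)^{-1}J'\}$. The construction is equivariant under relabeling rows and columns. So, for each of these four $r$, both $(r,\pi(r))$ and $(r,\pi^\circ(r))$ are uniform cells. With $\mu^3=n^{-2}\sum|a_{ij}|^3$, we get $\|\Delta\|_3\le4\mu$ and $\|W-W^\circ\|_3\le8\mu$. Also, $\Delta$ is independent of $W^\circ$.

Let $\psi(t)=Ee^{\mathrm itW}$ and $f(w)=e^{\mathrm itw}$. In (A1), replace $f(W)-f(W')$ by $\Delta f'(W^\circ)$. Taylor's theorem and Hölder's inequality give
$$|\psi'(t)+\sigma^2t\psi(t)|\le\tfrac{n-1}4t^2E\big(\tfrac12|\Delta|^3+\Delta^2|W-W^\circ|\big)\le40n\mu^3t^2 .$$
Integrate over $[0,1]$ with the integrating factor $e^{\sigma^2(t^2-1)/2}\le1$. $\square$

**Proof of Theorem 1.** Replace the stages one at a time. Given the other stages, the characteristic function in stage $k$ is a product over $s$. By Lemma A1(a), replacing that stage costs at most
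$$14\sum_sn_{ks}^{-1}\sum_{ij}E|A_{ksij}|^3,$$
where the earlier stages are already Gaussian.

If $U^*$ is normal with the same first two moments as $U$, then
$$E|U^*|^3\le3(EU^2)^{3/2}\le3E|U|^3 .$$
Each $A_{ksij}$ is affine in every other stage. Applying this bound conditionally restores each earlier stage at the cost of a factor of three. Summing over $k$ completes the proof. $\square$

**Lemma A2.** A multi-affine vector $W$ satisfies $E\|W\|^4\le C(E\|W\|^2)^2$ in each of two cases: the stages are Gaussian, with $C=C(m)$; or $W$ is as in Proposition 2, with $C=C(m,\epsilon)$.

*Proof.* First take a scalar and one stage. The Gaussian case is immediate. In the other case, each doubly centered coefficient $a_{ij}$ depends on $j$ only through its label. Thus
$$B\le\sum_{ij}a_{ij}^2/(\epsilon n)\le\sigma^2/\epsilon,$$
because $\sigma^2=\sum a_{ij}^2/(n-1)$. By Lemma A1(b), the kurtosis is at most $12/\epsilon$. The same bound holds for independent sums, and adding a constant changes only $C$.

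For several stages, let $E_{-k}$ average over all stages except $k$. The one-stage bound and Minkowski's inequality give
$$EW^4\le C\,E_{-k}(E_kW^2)^2\le C\{E_k(E_{-k}W^4)^{1/2}\}^2,$$
and induction applies. For vectors, apply the triangle inequality in $L^2$ to $\sum_lW_l^2$. $\square$

**Proof of Proposition 2.** Lemma A2 gives $E\|A_{ksij}\|^3\le C(E\|A_{ksij}\|^2)^{3/2}$. Because $A_{ksij}$ depends on $j$ only through its label, $E\|A_{ksij}\|^2\le I_{ksi}/\epsilon$. Finally,
$$\sum_{s,i}I_{ksi}\le E\|W-E_kW\|^2\le E\|W-EW\|^2 .$$
Combining the three bounds proves the result. $\square$

## A2. Gaussian inequalities

We use four published results. Let $G$ be a centered Gaussian vector, and let $\mathcal K,\mathcal L$ be closed symmetric convex sets.

- **Anderson (1955).** For every $v$, $\Pr(G+tv\in\mathcal K)$ is even in $t$ and nonincreasing in $|t|$.
- **Hargé (2004).** For integrable convex $\Phi$, $E\{\Phi(G)1_{\mathcal K}(G)\}\le E\Phi(G)\Pr(G\in\mathcal K)$.
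- **Royen (2014).** $\Pr(G\in\mathcal K\cap\mathcal L)\ge\Pr(G\in\mathcal K)\Pr(G\in\mathcal L)$.
- **Carbery and Wright (2001).** If $P$ is a polynomial of degree at most $d$ with $EP(G)^2=1$, then $\Pr(|P(G)|\le\delta)\le Cd\,\delta^{1/d}$, where $C$ is universal.

Let $G=(G_1,\dots,G_m)$. Call a closed set *separately symmetric convex* if all of its sections in each $G_k$ are symmetric and convex, possibly empty.

**Lemma A3.** Let $\mathcal A$ be separately symmetric convex.

(a) If $\Phi$ has polynomial growth and is convex in each $G_k$, then $E\{\Phi(G)1_{\mathcal A}(G)\}\le E\Phi(G)\Pr(\mathcal A)$.

(b) If $\mathcal B$ is also separately symmetric convex, then $\Pr(\mathcal A\cap\mathcal B)\ge\Pr(\mathcal A)\Pr(\mathcal B)$.

(c) If every coordinate of $X$ is pure, then $\operatorname{Var}\|X^*\|^2\ge2\operatorname{tr}\{\operatorname{Cov}(X)^2\}$.

*Proof.* Let $\tilde G$ be an independent copy of $G$. For functions $f$ and $g$, define
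$$\Psi_k=E\{f(G)\,g(\tilde G_1,\dots,\tilde G_k,G_{k+1},\dots,G_m)\}.$$
Then $\Psi_0=E(fg)$ and $\Psi_m=Ef\,Eg$. Condition on all $G_l$ and $\tilde G_l$ with $l\ne k$. This shows that $\Psi_{k-1}-\Psi_k$ is an average of covariances, in $G_k$, between a section of $f$ and a section of $g$.

For $(f,g)=(1_{\mathcal A},\Phi)$, each covariance is nonpositive by Hargé's inequality. For $(1_{\mathcal A},1_{\mathcal B})$, each is nonnegative by Royen's inequality. This proves (a) and (b).

For (c), rotate the coordinates within each component so that $\operatorname{Cov}(X)=\operatorname{diag}(\lambda_l)$. Every section of $X_l^*$ is constant or linear. Squares of centered jointly normal variables have nonnegative covariance, so the same telescoping gives $\operatorname{Cov}(X_l^{*2},X_{l'}^{*2})\ge0$. Each $X_l^*$ is a scale mixture of centered normal variables, so $\operatorname{Var}(X_l^{*2})\ge2\lambda_l^2$. Summing proves (c). $\square$

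## A3. Sampling properties under rerandomization

In each $G_k$, $M_h^*=\|X_h^*\|^2$ is a constant plus a sum of squares of linear forms. Hence $\mathcal M^*$ is separately symmetric convex.

**Proof of Theorem 2.** Let $g_h$ be independent standard normal vectors. For $s_h\ge0$,
$$E\exp\Big(\mathrm it'T-\sum_hs_hM_h\Big)=E_gE\,e^{\mathrm iW_g},\qquad W_g=t'T+\sum_h\sqrt{2s_h}\,g_h'X_h .$$
The same identity holds with stars. Since $E|g_h'v|^3$ is a universal multiple of $\|v\|^3$,
$$E_g\beta(W_g)\le C(t,s,H)\Big\{\beta(T)+\sum_h\beta(X_h)\Big\}\to0 .$$
By Theorem 1, the two Fourier–Laplace transforms have the same limit. The starred vectors are tight by Condition 1(i). Thus $(T,M_1,\dots,M_H)$ and its starred version have the same limit law.

The polynomial $M_h^*-a_h$ has degree at most $2m$. Its $L^2$ norm is bounded away from zero by Lemma A3(c). By the Carbery–Wright inequality, the limit of $M_h$ has no atom at $a_h$. The acceptance probability is bounded below, so the conditional laws have a common limit.

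By Lemma A2, $\|T^*\|^2$ is uniformly integrable. Hence $E\|T\|^2=E\|T^*\|^2\to E\|T_0\|^2$. Together with weak convergence, this makes $\|T\|^2$ uniformly integrable. It remains so given $\mathcal M$, and the moments converge. $\square$

**Proof of Theorem 3.** Let $\varphi$ be convex and Lipschitz. Since $T^*$ is affine in each $G_k$, $\varphi(T^*)$ is convex in each $G_k$. Lemma A3(a) gives
$$E\{\varphi(T^*)\mid\mathcal M^*\}\le E\varphi(T^*).$$
Pass to the limit using Theorem 2 and uniform integrability. Every finite convex function is an increasing limit of Lipschitz convex functions, so monotone convergence gives the general case. Linear and quadratic $\varphi$ give the last two claims. $\square$

**Proof of Corollary 1.** The statistic $T-b'X$ has variance $1-\|b\|^2$. Every subsequence has a further subsequence along which it satisfies Condition 1. Apply Theorems 2 and 3 to it. On $\mathcal M$ we have $|b'X|\le\|b\|\sqrt a$. The triangle inequality in $L^2$ gives the first claim, and the Lipschitz property gives the second. $\square$

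**Proof of Theorem 4(a) and (b).** Define
$$\mathcal B=\{T^*(e_1G_1,\dots,e_mG_m)\in\mathcal K\text{ for all }e\in\{\pm1\}^m\}.$$
This set is separately symmetric convex. Lemma A3(b) and the union bound give
$$\Pr(T^*\notin\mathcal K\mid\mathcal M^*)\le\Pr(\mathcal B^c)\le2^m\Pr(T^*\notin\mathcal K).$$
In case (a), we may replace $T$ by $T_S$ without changing either limit. Then $\mathcal B=\{T^*\in\mathcal K\}$, so the factor $2^m$ is not needed.

To pass to the limit, apply these bounds to closed $\delta$-neighborhoods of $\mathcal K$. All but countably many are continuity sets of both limit laws. Let $\delta\downarrow0$. $\square$

**Proof of Theorem 4(c).** Discard the negligible component. Then $T^*=x+y$, where $x$ and $y$ are linear in $G_1$ and $G_2$ respectively, so $T_0$ is normal. It suffices to prove the inequality for $T^*$ when $\alpha=\Pr(|x+y|>c)\le1/2$. If $x$ or $y$ is degenerate, the proof of (a) applies.

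Otherwise put $U=|x|$ and $V=|y|$. By Anderson's inequality, $p=\Pr(\mathcal M^*\mid x,y)$ depends only on $(U,V)$ and is nonincreasing in each. The conditional probability of $|x+y|>c$ given $(U,V)=(u,v)$ is
$$h(u,v)=\tfrac121\{u+v>c\}+\tfrac121\{|u-v|>c\}.$$
We must show that $E\{(h-\alpha)(1-p)\}\ge0$. By integrating over the level sets of $1-p$, it suffices to show
$$E[(h-\alpha)1\{U>f(V)\}]\ge0\tag{A2}$$
for every nonincreasing $f$ with values in $[0,\infty]$.

Let $t=f(c)$. Since $h\ge1/2\ge\alpha$ when $v>c$, raising $f$ to $t$ on $(c,\infty)$ can only decrease the left side of (A2). Make this change. If $t=\infty$, the left side is now zero. Otherwise define
$$w(v)=\Pr\{U>f(v)\mid U>t\},\qquad \bar h(v)=E\{h(U,v)\mid U>t\}.$$
For $v\le c$, $h(\cdot,v)$ is nondecreasing, and for $v>c$, $w(v)=1$. The left side of (A2) is therefore at least
$$\Pr(U>t)\,E[w(V)\{\bar h(V)-\alpha\}].$$

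For $v\ge c-t$ we have $\bar h(v)\ge1/2$. For $v<c-t$,
$$\bar h(v)=\frac{\Pr(U>c-v)+\Pr(U>c+v)}{2\Pr(U>t)},$$
which is nondecreasing because $U$ has a decreasing density. So there is a $v_0$ such that $\bar h-\alpha$ is nonpositive before $v_0$ and nonnegative after it. Since $w$ is nondecreasing,
$$E[w(V)\{\bar h(V)-\alpha\}]\ge w(v_0)\{\Pr(|x+y|>c\mid|x|>t)-\alpha\}\ge0 .$$
The last step holds because $\Pr(|x+y|>c\mid x)$ is nondecreasing in $|x|$. $\square$

## A4. Latin squares

**Proof of (1) and Theorem 5.** By the Cramér–Wold device, take $a_{ij}(q)$ scalar with $|a_{ij}(q)|\le C\|b_q\|$. Let $W$ be $n^{-1/2}\sum_{ij}a_{ij}(Z_{ij})$ minus its mean. First condition on the label permutation $\rho$, which leaves a design with $m=2$.

*Step 1: the Lyapunov sum.* Before centering, the coefficient of $\Pi_1(i,r)$ has the law of $n^{-1/2}\sum_qa_{i,\pi(q)}(q)$, with $\pi$ uniform. Its mean does not depend on $r$, so double centering removes the mean. Because $\sum_q\|b_q\|^2=F$, Lemma A1(b) bounds its centered fourth moment by $Cn^{-2}$. Double centering increases $L^3$ bounds by a factor of at most four. The columns are treated in the same way. Hence $\beta(W)=O(n^{-1/2})$.

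*Step 2: the Gaussian form.* Let $A_q=C_n(a_{ij}(q))_{ij}C_n$. Let $P_s$ be the permutation matrix of symbol $s$ in the starting square, minus $\mathbf1\mathbf1'/n$. Then
$$\sum_sP_s=0,\qquad \operatorname{tr}(P_sP_t')=n1\{s=t\}-1 .$$
By Proposition 1(c), after stacking the normal entries,
$$W^*=G_1'\Gamma G_2,\qquad \Gamma=\frac1{\sqrt n(n-1)}\sum_qA_q\otimes P_{\rho(q)}.$$
With $\bar A=n^{-1}\sum_qA_q$ and $\|\cdot\|$ the Frobenius norm,
$$\operatorname{Var}W=\|\Gamma\|^2=(n-1)^{-2}\sum_q\|A_q-\bar A\|^2 .$$
This does not depend on $\rho$ or on the square. It proves (1) for every array $a$.

If $\gamma_r$ are the singular values of $\Gamma$, then $Ee^{\mathrm iW^*}=\prod_r(1+\gamma_r^2)^{-1/2}$. This differs from $e^{-\|\Gamma\|^2/2}$ by at most $\frac14\operatorname{tr}\{(\Gamma\Gamma')^2\}$.

*Step 3: averaging over labels.* We have
$$\operatorname{tr}\{(\Gamma\Gamma')^2\}=\frac1{n^2(n-1)^4}\sum_{q_1,\dots,q_4}\operatorname{tr}(A_{q_1}A_{q_2}'A_{q_3}A_{q_4}')\operatorname{tr}(P_{\rho(q_1)}P_{\rho(q_2)}'P_{\rho(q_3)}P_{\rho(q_4)}').$$
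The expectation of the last trace depends only on the partition $\mathcal P$ of $\{1,2,3,4\}$ recording which $q_i$ are equal. Call it $t(\mathcal P)$. Always $|t(\mathcal P)|\le n$.

Suppose $\mathcal P$ has $r$ blocks, one of which is a singleton. Summing over the symbol at that singleton and using $\sum_sP_s=0$ gives
$$(n-r+1)\,t(\mathcal P)=-\sum_{\mathcal P'}t(\mathcal P'),$$
where $\mathcal P'$ runs over the mergers of the singleton with another block. Hence $t(\mathcal P)=O(1)$ for block sizes $(3,1)$ and $(2,1,1)$, and $t(\mathcal P)=O(1/n)$ for $(1,1,1,1)$. In every case $|t(\mathcal P)|\le Cn^{1-d/2}$, where $d$ is the number of singletons.

The sum of $\prod_i\|A_{q_i}\|$ over tuples with pattern $\mathcal P$ is at most $n^{d/2}(\sum_q\|A_q\|^2)^2$. Also $\sum_q\|A_q\|^2\le Cn^2$. Therefore $E\operatorname{tr}\{(\Gamma\Gamma')^2\}=O(1/n)$.

Theorem 1 and Steps 1–3 give
$$Ee^{\mathrm iW}=e^{-\operatorname{Var}(W)/2}+O(n^{-1/2}),$$
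which proves joint normality. In the limit, the residual of $\hat\tau$ on $\hat\tau_x$ is independent of $\hat\tau_x$, and the boundary of $\mathcal M$ has probability zero. Conditioning gives the stated law. $\square$

**Proof of Theorem 6.** Since $\Pr(\mathcal M)$ has a positive limit, it suffices to prove consistency without rerandomization. Centering is an orthogonal projection, so (1) implies, for every scalar array $d$,
$$\operatorname{Var}\sum_{ij}d_{ij}(Z_{ij})\le\frac n{(n-1)^2}\sum_{ijq}d_{ij}(q)^2 .\tag{A3}$$

The array $b_q\otimes\tilde x_{ij}$ is the triple centering of $b_q\otimes x_{ij}$. Thus $\hat V_{\tau x}$ is unbiased for $V_{\tau x}$. By (A3), the entries of $n\hat V_{\tau x}$ have variance $O(1/n)$.

Let $e_{ij}(q)$ be $Y_{ij}(q)$ minus its row, column and treatment means in the full array of potential outcomes, plus twice the grand mean. The arrays $b_qe_{ij}(q)$ and $b_qY_{ij}(q)$ have the same triple centering. Hence
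$$nV_{\tau\tau}\le\frac{n^2}{(n-1)^2}\,\Omega,\qquad \Omega=n^{-2}\sum_{ijq}e_{ij}(q)^2b_qb_q'.$$
The statistic $n^{-1}\sum_{ij}e_{ij}(Z_{ij})^2b_{Z_{ij}}b_{Z_{ij}}'$ has mean $\Omega$. Its entries have variance $O(1/n)$ by (A3).

Each observed row, column, treatment and grand mean is unbiased, with variance $O(1/n)$, again by (A3). The weights $\|b_{Z_{ij}}\|^2$ sum to $F$ in each row and column, and to $n\|b_q\|^2$ over treatment $q$. All residuals are bounded. Replacing $e_{ij}(Z_{ij})$ by $\hat e_{ij}$ therefore changes the statistic by $O(n^{-1/2})$ in $L^1$. So $n\hat V_{\tau\tau}=\Omega+o_p(1)$.

Pass to a subsequence along which $\Omega$ converges. Then $n\hat v^\parallel$ converges in probability to $\lim nV^\parallel_{ff}$, and $n\hat v^\perp$ converges to a number at least $\lim nV^\perp_{ff}$. By spherical symmetry of $\zeta$, the true limit law is that of
$$(\lim nV_{ff}^\perp)^{1/2}\varepsilon_1+(\lim nV_{ff}^\parallel)^{1/2}\zeta_1 .$$
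It has a symmetric log-concave density. The estimated law converges to this law convolved with a centered, possibly degenerate, normal law. Such a convolution cannot increase the probability of a symmetric interval. Both laws have continuous distribution functions that are strictly increasing on their supports. Hence $\sqrt n\,\hat c$ converges in probability to a number no smaller than the true $1-\alpha$ quantile of the absolute error. Every subsequence has such a further subsequence, which proves the theorem. $\square$
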